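\documentclass[10pt]{article}
\usepackage[nohead,margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{cite}
\usepackage{times}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\allowdisplaybreaks

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Dt}{\partial_\tau^\alpha}

\title{Optimal Recovery of a Time-Dependent Potential in Subdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
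We determine the best order of accuracy with which a time-dependent potential in a semilinear subdiffusion equation of order $\alpha$ can be recovered from noisy measurements of the total mass. For every smoothness index $r>0$ and every $1\le p\le\infty$, the optimal $L^p$ error at noise level $\delta$ is of order $\delta^{r/(r+\alpha)}$. A fully discrete fixed point iteration attains this rate, and no method can improve it. For a continuously differentiable potential the iteration has error $O(\delta\tau^{-\alpha}+h^2+\tau)$ in the uniform norm. The previous bound, due to Jin, Shin and Zhou, was $O(\delta\tau^{-\alpha}+h^2+\tau^{1/p}|\log\tau|)$ for $1<p<\infty$. Our analysis also covers discontinuous potentials, and assumes no smoothness of the exact measurement.\vskip5pt
\noindent\textbf{Keywords}: inverse potential problem, subdiffusion, H\"older stability, optimal convergence rate, graded mesh
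\end{abstract}

\section{Introduction}
This paper asks how accurately the potential $q(t)$ in a subdiffusion model can be reconstructed from noisy data. On a bounded convex polyhedral domain $\Omega\subset\mathbb{R}^d$, $d\le3$, we consider the semilinear problem
\begin{equation}\label{eqn:fde}
\left\{\begin{aligned}
\partial_t^\alpha u-\nabla\cdot(a\nabla u)+q(t)u&=f(u,x,t),&&\text{in }\Omega\times(0,T],\\
a\,\partial_\nu u&=g,&&\text{on }\partial\Omega\times(0,T],\\
u(\cdot,0)&=u_0,&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $a\in C^2(\overline\Omega)$ is strictly positive, $\nu$ is the outward unit normal, and $0<\alpha<1$. The Djrbashian--Caputo derivative is $\partial_t^\alpha v=\frac{\rm d}{{\rm d}t}\cI^{1-\alpha}(v-v(0))$, where
\[
\cI^\mu v(t)=\frac1{\Gamma(\mu)}\int_0^t(t-s)^{\mu-1}v(s)\dd s,\qquad\mu>0 .
\]
Such equations describe transport that is slowed down by trapping; see \cite{MK} for the physical background and \cite{Jin} for the mathematical theory. We write $u(q)$ for the solution with potential $q$.

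The inverse potential problem (IPP) is to find $q^\dag$ in the set $\cQ=\{q\in L^\infty(0,T):0\le q\le c_0\}$ from the total mass
\[
m(t)=m(t;q^\dag)=\int_\Omega u(x,t;q^\dag)\dd x,\qquad0\le t\le T .
\]
Only a perturbed version $m_\delta$ is available, with
\begin{equation}\label{eqn:noise}
\|m_\delta-m\|_{L^p(0,T)}\le\delta .
\end{equation}
Jin, Shin and Zhou \cite{JSZ} proved a Lipschitz stability estimate for IPP in terms of $\partial_t^\alpha m$, and analyzed a fixed point scheme with time step $\tau$ and spatial mesh size $h$. They assume that $q^\dag\in C^1[0,T]$, that $m$ is positive and obeys certain derivative bounds, and that the noise is uniformly bounded by $\delta$. Their main error estimate \cite[Theorem 4.1]{JSZ} is
\begin{equation}\label{eqn:old}
\|(q_*^n-q^\dag(t_n))_{n=1}^N\|_{\ell^p}\le c(\delta\tau^{-\alpha}+h^2+\tau^{1/p}|\log\tau|),\qquad1<p<\infty,
\end{equation}
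which leads to the rate $\delta^{1/(1+\alpha p)}|\log\delta|$. This rate degenerates as $p\to\infty$, and it does not improve for smoother potentials.

To state our results, fix an integer $k\ge1$, which will be the order of the scheme. We measure smoothness by
\begin{equation}\label{eqn:K}
K(q,\sigma)_p=\inf_{v\in W^{k,p}(0,T)}\big(\|q-v\|_{L^p}+\sigma^k\|v^{(k)}\|_{L^p}\big),\qquad|q|_{r,p}=\sup_{0<\sigma\le T}\sigma^{-r}K(q,\sigma)_p,
\end{equation}
for $0<r\le k$. The functional $K$ is equivalent to the $k$th modulus of smoothness \cite[Chapter 6]{DL}. Thus $|q|_{r,p}$ is finite on $W^{k,p}(0,T)$ for $r=k$, and on the Besov space $B^r_{p,\infty}(0,T)$, which contains $C^r[0,T]$, for $r<k$. If $p<\infty$, it is also finite for $r=1/p$ on functions of bounded variation.

We prove three results. First, IPP is H\"older stable with exponent $r/(r+\alpha)$, when the data are measured in the same norm as the noise (Theorem \ref{thm:stab}). Second, this exponent cannot be improved, for any admissible $f$, $g$ and $u_0$, and in the uniform norm it fails as soon as $m$ has a zero (Theorem \ref{thm:lower}). Third, we construct a fully discrete iteration with $T/\tau$ time steps whose limit satisfies (Theorem \ref{thm:recon})
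\begin{equation}\label{eqn:new}
\|q_*-q^\dag\|_{L^p(0,T)}\le c\big(\delta\tau^{-\alpha}+h^2+\tau^k+K(q^\dag,\tau)_p\big),\qquad1\le p\le\infty,
\end{equation}
for every $q^\dag\in\cQ$ with positive mass. It follows that $\delta^{r/(r+\alpha)}$ is the optimal rate for all $r>0$ and all $p$ (Corollary \ref{cor:minimax}). In the setting of \eqref{eqn:old}, the choice $k=1$ gives the uniform error $O(\delta\tau^{-\alpha}+h^2+\tau)$ and the rate $\delta^{1/(1+\alpha)}$, from $T/\tau+1$ samples of the data (Proposition \ref{prop:sample}). A change of scheme is unavoidable here: Section \ref{sec:example} shows that the power $\tau^{1/p}$ in \eqref{eqn:old} is sharp for the scheme of \cite{JSZ}.

Time-dependent coefficients in subdiffusion have been identified from several kinds of data. Fujishiro and Kian \cite{FK} obtained Lipschitz stability from observation at one point, and Ma and Sun \cite{MS} studied a semilinear model with integral data. Cen, Shin and Zhou \cite{CSZ} analyzed a discrete reconstruction from observation at one point; their bound contains the same terms $\delta\tau^{-\alpha}+\tau^{1/p}|\log\tau|$ as \eqref{eqn:old}. Altybay \cite{Alt} combined a graded mesh solver for a one-dimensional linear direct problem with an explicit formula for the potential. For a linear source problem in space-fractional diffusion, sharp H\"older exponents in $L^2$ were recently found by Li, Liu and Yu \cite{LLY}. To our knowledge, \eqref{eqn:old} is the best error bound available for IPP.

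The exponent $r/(r+\alpha)$ is the one familiar from Abel's equation \cite{GV}, and regularization by projection is classical \cite{Nat}. The difficulty in IPP is that $m$ generally behaves like $m(0)+ct^\alpha$ near $t=0$, however smooth $q^\dag$ is, and that $m$ multiplies the unknown. We therefore use the measured mass as the weight of a local Galerkin method for $q$. The fractional derivative is moved onto the test functions, as in the method of modulating functions \cite{LLGP}. The error of this step depends on the smoothness of $q^\dag$ alone. The mass identity and the exponentially weighted norms are taken from \cite{JSZ}. Our direct solver combines product integration on graded meshes \cite{Bru} with exponential integration; see \cite{LM} for a related method. Its analysis uses the operator $t\partial_t$, as in \cite{MMAK}, and a product inequality of Gagliardo--Nirenberg type \cite{Nir}.

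Section \ref{sec:prelim} treats the direct problem, and Section \ref{sec:stab} the stability estimate and the lower bounds. The scheme is analyzed in Section \ref{sec:recon}, and Section \ref{sec:example} compares it with that of \cite{JSZ} on an example. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $X=C(\overline\Omega)$. The symbol $\|\cdot\|_p$ stands for the norm of $L^p(0,T)$ or $L^p(0,T;L^2(\Omega))$, and $\|v\|_{p,\lambda}=\|e^{-\lambda t}v\|_p$. Convolution in time is denoted by $*$. Constants $c$ may depend on the problem data, $c_0$, $k$, $r$, the lower bound $m_*$ on the mass and the quasi-uniformity of the spatial mesh. Unless otherwise stated, they do not depend on the potentials, $p$, $\lambda$, $\delta$, $h$, $\tau$ or the iteration index.

\section{Preliminaries}\label{sec:prelim}
We make the following assumption on the problem data.
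\begin{assumption}\label{ass:data}
{\rm(i)} $f\in C^k(\mathbb R\times\overline\Omega\times[0,T])$, and $\partial_uf$ is bounded.
{\rm(ii)} There is $w\in C^{k+1}([0,T];H^2(\Omega))$ with $w(0)=u_0$ and $a\partial_\nu w=g$.
\end{assumption}
Condition (ii) expresses the regularity and compatibility of $u_0$ and $g$ through a lifting. For $k=1$, the assumption holds in the setting of \eqref{eqn:old}, with the Neumann lifting used in \cite{JSZ}. Lemma \ref{lem:wp} and all of Section \ref{sec:stab} need Assumption \ref{ass:data} only with $k$ replaced by $1$.

Let $\cA v=-\nabla\cdot(a\nabla v)$, and let $A$ be its self-adjoint realization in $L^2(\Omega)$ with zero Neumann condition. The norm $\|(1+A)^{1/2}v\|$ is equivalent to that of $H^1(\Omega)$. Since $\Omega$ is convex, $\|v\|_{H^2}\le c\|(1+A)v\|$ on the domain of $A$ \cite[Section 3.2]{Gri}. Fix $\theta\in(\pi/2,\pi)$. For $|\arg z|\le\theta$ and $|z|\ge1/T$, the spectral theorem gives
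\begin{equation}\label{eqn:resol}
\|(1+A)^\vartheta(z^\alpha+A)^{-1}\|\le c|z|^{\alpha(\vartheta-1)},\qquad0\le\vartheta\le1 .
\end{equation}
The solution of $\partial_t^\alpha v+Av=b$, $v(0)=v_0$, is $v=Fv_0+E*b$, where \cite[Section 6.2]{Jin}
\[
F(t)=\frac1{2\pi{\rm i}}\int_{\Gamma_t}e^{zt}z^{\alpha-1}(z^\alpha+A)^{-1}\dd z,\qquad E(t)=\frac1{2\pi{\rm i}}\int_{\Gamma_t}e^{zt}(z^\alpha+A)^{-1}\dd z .
\]
The contour $\Gamma_t$ consists of the rays $|\arg z|=\theta$, $|z|\ge1/t$, and the arc $|z|=1/t$, $|\arg z|\le\theta$. We set $E(t)=0$ for $t<0$, and put $\beta=\alpha/4$.

\begin{lemma}\label{lem:op}
For $0<t,\sigma\le T$, $0\le\ell\le k$ and $v\in L^2(\Omega)$:
\begin{itemize}
\item[\rm(i)] $\|E^{(\ell)}(t)v\|+t^{\alpha/2}\|E^{(\ell)}(t)v\|_{H^1}+t^{\alpha-\beta}\|E^{(\ell)}(t)v\|_X\le ct^{\alpha-1-\ell}\|v\|$;
\item[\rm(ii)] $\int_0^T\|E(s)-E(s-\sigma)\|\dd s\le c\sigma^\alpha$;
\item[\rm(iii)] $\int_\Omega E(t)v\dd x=\Gamma(\alpha)^{-1}t^{\alpha-1}\int_\Omega v\dd x$.
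\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eqn:resol}, $\|(1+A)^\vartheta E^{(\ell)}(t)\|\le ct^{\alpha(1-\vartheta)-1-\ell}$. Part (i) follows from this and Agmon's inequality $\|v\|_X\le c\|v\|^{1/4}\|v\|_{H^2}^{3/4}$, which holds for $d\le3$. For (ii), use the bound on $E$ for $s<2\sigma$ and that on $E'$ for $s>2\sigma$. Part (iii) holds since $A$ is self-adjoint and annihilates constants.
\end{proof}

We also need three standard facts on $\cI^\mu$, $0<\mu<1$. Young's inequality gives
\begin{align}
\|\cI^\mu v\|_{p,\lambda}&\le\lambda^{-\mu}\|v\|_{p,\lambda},\label{eqn:young}\\
\|\cI^\mu v-(\cI^\mu v)(\cdot-\sigma)\|_{L^p(\sigma,t)}&\le\frac{2\sigma^\mu}{\Gamma(1+\mu)}\|v\|_{L^p(0,t)},\qquad0<\sigma<t\le T.\label{eqn:shift}
\end{align}
Moreover, if bounded nonnegative functions satisfy $\phi\le\phi_0+C\cI^\mu\phi$, then $\phi\le\sum_{i\ge0}C^i\cI^{i\mu}\phi_0\le\phi_0+c\,\cI^\mu\phi_0$. We refer to this as Gronwall's inequality.

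Subtracting the lifting $w$ turns \eqref{eqn:fde} into the integral equation
\begin{equation}\label{eqn:mild}
u=w+E*(\psi+b),\qquad\psi=-\partial_t^\alpha w-\cA w,\qquad b=f(u)-qu,
\end{equation}
where $f(u)$ abbreviates $f(u(x,t),x,t)$. By a solution we mean a solution of \eqref{eqn:mild}. Put
\[
m_0=\int_\Omega u_0\dd x,\qquad G=\int_{\partial\Omega}g\dd S,\qquad\Phi(u)=\int_\Omega f(u)\dd x .
\]

\begin{lemma}\label{lem:wp}
For $q\in L^\infty(0,T)$, problem \eqref{eqn:mild} has a unique solution $u\in C([0,T];X)$. It is bounded in $C([0,T];X)$, $L^\infty(0,T;H^1(\Omega))$ and $C^\alpha([0,T];L^2(\Omega))$, and
\begin{gather}
m(q)-m_0=\cI^\alpha\big[G+\Phi(u(q))-q\,m(q)\big],\label{eqn:mass}\\
\|u(t;q_1)-u(t;q_2)\|\le c\,(\cI^\alpha|q_1-q_2|)(t).\label{eqn:lip}
\end{gather}
All bounds are uniform for potentials in a bounded subset of $L^\infty(0,T)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:op}(i), the right-hand side of \eqref{eqn:mild} has Lipschitz constant $c\lambda^{-\beta}$ in the norm $\max_te^{-\lambda t}\|u(t)\|_X$. For large $\lambda$ it is a contraction. Hence the Picard iterates are uniformly bounded in $C([0,T];X)$ and converge to the unique solution. The $H^1$ and H\"older bounds follow from Lemma \ref{lem:op}(i) and (ii). Identity \eqref{eqn:mass} follows from Lemma \ref{lem:op}(iii) and $-\int_\Omega\cA w\dd x=G$. Finally, $\phi=\|u(q_1)-u(q_2)\|$ satisfies $\phi\le c\,\cI^\alpha(\phi+|q_1-q_2|)$, and Gronwall's inequality gives \eqref{eqn:lip}.
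\end{proof}

In particular, there is $m^*$ with $m(q)\le m^*$ for all $q\in\cQ$. The next theorem says that the solution is as smooth in time as the potential, apart from a singularity at $t=0$. Let $D=t\partial_t$. For $v\in C^k((0,T];X)$ define
\[
[v]_t=\Big\|s\mapsto s^{-\beta}\sum_{\ell=1}^k\|D^\ell v(s)\|_X\Big\|_{L^p(0,t)},
\]
and similarly for scalar functions. The proof is given in the appendix.

\begin{theorem}\label{thm:reg}
Let Assumption \ref{ass:data} hold, and let $q\in\cQ$, $1\le p\le\infty$ and $0<\sigma\le T$. Let $v$ be either $u(q)$ or $f(u(q))-qu(q)$. Then there is $\tilde v\in C^k((0,T];X)$ with $\sup_t\|\tilde v(t)\|_X\le c$ and
\[
\|v-\tilde v\|_p+\sigma^k[\tilde v]_T\le c\big(K(q,\sigma)_p+\sigma^k\big).
\]
\end{theorem}

\section{Stability and lower bounds}\label{sec:stab}
We begin with two local operators, on which both the stability proof and the algorithm rest. Let $\tau=T/N$, $t_n=n\tau$ and $I_n=(t_{n-1},t_n)$. Let $V_\tau$ be the space of functions that are polynomials of degree at most $k-1$ on each $I_n$, and set $\chi(t)=\tau^{-2}(t-t_{n-1})(t_n-t)$ on $I_n$. Fix $m_*>0$. Given a measurable weight $\omega$ with $m_*\le\omega\le m^*$ and $y\in L^1(0,T)$, define $S_\omega y\in V_\tau$ and $\Dt y\in V_\tau$ by
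\[
\int_{I_n}\chi\,\omega\,(S_\omega y)\,v\dd t=\int_{I_n}\chi\,y\,v\dd t,\qquad
\int_{I_n}\chi\,(\Dt y)\,v\dd t=-\int_{I_n}(\chi v)'\,\cI^{1-\alpha}y\dd t,
\]
for all $v\in V_\tau$ and $n=1,\dots,N$. Each definition amounts to $N$ positive definite systems of size $k$. The operator $S_\omega$ is a discrete division by $\omega$, and $\Dt$ is a discrete fractional derivative.

\begin{lemma}\label{lem:local}
For $1\le p\le\infty$ and $0\le\lambda\le1/\tau$:
\begin{itemize}
\item[\rm(i)] $\|S_\omega y\|_{p,\lambda}\le c\|y\|_{p,\lambda}$;
\item[\rm(ii)] $\|S_\omega(\omega q)-q\|_p\le cK(q,\tau)_p$;
\item[\rm(iii)] $S_\omega\Dt\cI^\alpha y=S_\omega y$ and $\|\Dt y\|_p\le c\tau^{-\alpha}\|y\|_p$.
\end{itemize}
The constant depends on $\omega$ only through $m_*$ and $m^*$.
\end{lemma}
\begin{proof}
By scaling and the equivalence of norms on polynomials, every $v\in V_\tau$ satisfies
\begin{equation}\label{eqn:poly}
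\tau\|v\|_{L^\infty(I_n)}^2\le c\int_{I_n}\chi v^2\dd t,\qquad\|(\chi v)'\|_{L^\infty(I_n)}\le c\tau^{-1}\|v\|_{L^\infty(I_n)} .
\end{equation}
Testing with $v=S_\omega y$ gives $\|S_\omega y\|_{L^\infty(I_n)}\le c\tau^{-1}\|y\|_{L^1(I_n)}$, and hence $\|S_\omega y\|_{L^p(I_n)}\le c\|y\|_{L^p(I_n)}$. Since $e^{-\lambda t}$ varies by a factor of at most $e$ on $I_n$, (i) follows.

For $v\in V_\tau$ we have $S_\omega(\omega v)=v$. By (i), therefore, $\|S_\omega(\omega q)-q\|_p\le c\inf_{v\in V_\tau}\|q-v\|_p$. Taylor's formula on each $I_n$ bounds this infimum by $cK(q,\tau)_p$, which proves (ii).

Since $\cI^{1-\alpha}\cI^\alpha y=\int_0^ty\dd s$ and $\chi$ vanishes at the nodes, integration by parts gives $\int_{I_n}\chi(\Dt\cI^\alpha y)v\dd t=\int_{I_n}\chi yv\dd t$. This is the identity in (iii). For the estimate, let $Y=\cI^{1-\alpha}y$, and let $\bar Y$ be its mean value on each $I_n$. As $(\chi v)'$ has zero mean on $I_n$, we may replace $Y$ by $Y-\bar Y$ in the definition of $\Dt y$. Testing with $v=\Dt y$ and using \eqref{eqn:poly} gives $\|\Dt y\|_p\le c\tau^{-1}\|Y-\bar Y\|_p$. For $p<\infty$, Jensen's inequality and \eqref{eqn:shift} yield
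\[
\|Y-\bar Y\|_p^p\le\frac2\tau\int_0^\tau\|Y-Y(\cdot-\sigma)\|_{L^p(\sigma,T)}^p\dd\sigma\le\big(c\tau^{1-\alpha}\|y\|_p\big)^p .
\]
For $p=\infty$, the bound $\|Y-\bar Y\|_\infty\le c\tau^{1-\alpha}\|y\|_\infty$ is immediate from \eqref{eqn:shift}.
\end{proof}

\begin{theorem}\label{thm:stab}
Let $q_1,q_2\in\cQ$ and $m_i=m(q_i)$, and suppose that $m_1\ge m_*$. Then for $1\le p\le\infty$ and $0<\sigma\le T$,
\begin{equation}\label{eqn:stab}
\|q_1-q_2\|_p\le c\big(K(q_1-q_2,\sigma)_p+\sigma^{-\alpha}\|m_1-m_2\|_p\big).
\end{equation}
In particular, if $0<r\le k$ and $|q_1-q_2|_{r,p}\le R$, then
\[
\|q_1-q_2\|_p\le c\big(R^{\frac{\alpha}{r+\alpha}}\|m_1-m_2\|_p^{\frac r{r+\alpha}}+\|m_1-m_2\|_p\big).
\]
\end{theorem}
\begin{proof}
Let $e=q_1-q_2$. By \eqref{eqn:mass},
\begin{equation}\label{eqn:diff}
m_1-m_2=\cI^\alpha\big[\Phi(u(q_1))-\Phi(u(q_2))-q_2(m_1-m_2)-e\,m_1\big].
\end{equation}
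Applying $S_{m_1}\Dt$ and using Lemma \ref{lem:local}(iii), we obtain
\[
S_{m_1}(m_1e)=S_{m_1}\big[\Phi(u(q_1))-\Phi(u(q_2))-q_2(m_1-m_2)-\Dt(m_1-m_2)\big].
\]
For $\lambda\tau\le1$, Lemma \ref{lem:local}, \eqref{eqn:lip} and \eqref{eqn:young} now give
\[
\|e\|_{p,\lambda}\le c\big(K(e,\tau)_p+\lambda^{-\alpha}\|e\|_{p,\lambda}+\tau^{-\alpha}\|m_1-m_2\|_p\big).
\]
Fix $\lambda$ with $c\lambda^{-\alpha}\le\frac12$, and take the largest $\tau=T/N$ not exceeding $\min(\sigma,1/\lambda)$. Then $\tau$ is comparable to $\sigma$, and \eqref{eqn:stab} follows from $\|e\|_p\le e^{\lambda T}\|e\|_{p,\lambda}$. For the last assertion take $\sigma=\min\{T,(\|m_1-m_2\|_p/R)^{1/(r+\alpha)}\}$, or let $\sigma\to0$ if $m_1=m_2$.
\end{proof}

The next theorem shows that the exponent is sharp near every interior point of $\cQ$. It also shows that in the uniform norm the exponent cannot be reached if the mass vanishes somewhere.

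\begin{theorem}\label{thm:lower}
Let $0<r\le k$, $\epsilon>0$ and $\epsilon\le\bar q\le c_0-\epsilon$. There is $c_\epsilon>0$ such that the following statements hold for all small $\delta>0$.
\begin{itemize}
\item[\rm(i)] There is $e\in C^\infty[0,T]$ with
\begin{equation}\label{eqn:pert}
\|e\|_\infty\le\epsilon,\qquad|e|_{r,\infty}\le\epsilon,\qquad\|m(\bar q+e)-m(\bar q)\|_\infty\le\delta,
\end{equation}
and $\|e\|_1\ge c_\epsilon\delta^{r/(r+\alpha)}$.
\item[\rm(ii)] If $m(t_*;\bar q)=0$ for some $t_*\in[0,T]$, then there is $e\in C^\infty[0,T]$ satisfying \eqref{eqn:pert} and $\|e\|_\infty\ge c_\epsilon\delta^{r/(r+\alpha')}$, where $\alpha'=\min(2\alpha,1)>\alpha$.
\end{itemize}
\end{theorem}
\begin{proof}
Write $\bar u=u(\bar q)$ and $\bar m=m(\bar q)$, and let $0<\sigma\le\min(1,T)$. In both parts $e(t)=\kappa\sigma^r\eta((t-t_*)/\sigma)$, where $\eta$ is a fixed smooth function with bounded derivatives. Taking $v=0$ and $v=e$ in \eqref{eqn:K} gives
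\[
K(e,s)_\infty\le c\kappa\sigma^r\min\{1,(s/\sigma)^k\}\le c\kappa s^r .
\]
Thus the first two conditions in \eqref{eqn:pert} hold for a small $\kappa>0$ depending on $\epsilon$ but not on $\sigma$.

(i) Take $t_*=0$ and $\eta(s)=\sin\pi s$. Then $\|e\|_1\ge c\kappa\sigma^r$ and $e(t-\sigma)=-e(t)$. Put $y=e\bar u$, extended by zero to $t<0$, and $u=u(\bar q+e)$. We have
\[
u-\bar u=E*\big[f(u)-f(\bar u)-(\bar q+e)(u-\bar u)\big]-E*y,
\]
so $\|u-\bar u\|_\infty\le c\|E*y\|_\infty$ by Gronwall's inequality. To exploit the oscillation of $e$, write
\[
2E*y=E*\big(y+y(\cdot-\sigma)\big)+\big(E-E(\cdot-\sigma)\big)*y .
\]
The last term is $O(\sigma^{r+\alpha})$ by Lemma \ref{lem:op}(ii). For $t\ge\sigma$, the function $y(t)+y(t-\sigma)=e(t)(\bar u(t)-\bar u(t-\sigma))$ is $O(\sigma^{r+\alpha})$ in $L^2(\Omega)$ by Lemma \ref{lem:wp}. On $(0,\sigma)$ it is $O(\sigma^r)$, and the integral of $\|E\|$ over an interval of length $\sigma$ is $O(\sigma^\alpha)$. Hence $\|m(\bar q+e)-\bar m\|_\infty\le c\sigma^{r+\alpha}$. It remains to choose $\sigma$ with $c\sigma^{r+\alpha}=\delta$.

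(ii) Take $\eta$ supported in $[-1,1]$ with $\eta(0)=1$, so that $\|e\|_\infty\ge\kappa\sigma^r$. Since $\bar m\in C^\alpha[0,T]$ vanishes at $t_*$, we have $|\bar m|\le c\sigma^\alpha$ on the support of $e$. Identity \eqref{eqn:diff} with $q_1=\bar q$ and $q_2=\bar q+e$, together with \eqref{eqn:lip}, gives
\[
|m(\bar q+e)-\bar m|\le c\,\cI^{2\alpha}|e|+c\sigma^\alpha\cI^\alpha|e|\le c\sigma^{r+\alpha'}.
\]
Now choose $\sigma$ with $c\sigma^{r+\alpha'}=\delta$.
\end{proof}

\section{Numerical scheme and error estimate}\label{sec:recon}
Assumption \ref{ass:data} is in force throughout this section. The scheme uses two time meshes with $N$ cells each. The potential is sought on the uniform mesh of Section \ref{sec:stab}, which provides the regularization. The state is computed on a graded mesh, which resolves the singularity at $t=0$.

\subsection{Discretization of the direct problem}
Let $X_h\subset H^1(\Omega)$ be the space of continuous piecewise linear functions on a quasi-uniform simplicial mesh of size $h$. Define $A_h:X_h\to X_h$ and $g_h(t)\in X_h$ by
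\[
(A_hv_h,\varphi_h)=(a\nabla v_h,\nabla\varphi_h),\qquad(g_h,\varphi_h)=(g,\varphi_h)_{L^2(\partial\Omega)},\qquad\forall\varphi_h\in X_h .
\]
Let $P_h$ be the $L^2(\Omega)$ projection onto $X_h$, and $R_h$ the Ritz projection for the form $(a\nabla\cdot,\nabla\cdot)$, normalized to preserve mean values. We use the standard estimate \cite{Tho}
\begin{equation}\label{eqn:proj}
\|v-P_hv\|+\|v-R_hv\|\le ch^2\|v\|_{H^2}.
\end{equation}
The operators $F_h$ and $E_h$ are defined as $F$ and $E$, with $A_h$ in place of $A$. Estimate \eqref{eqn:resol} holds for $A_h$ uniformly in $h$. Together with the trace inequality, which gives $\|(1+A_h)^{-1/2}g_h\|\le c\|g\|_{L^2(\partial\Omega)}$, it implies
\begin{equation}\label{eqn:Eh}
\|F_h(t)\|\le c,\qquad\|E_h(t)\|\le ct^{\alpha-1},\qquad\|E_h(t)g_h(s)\|\le ct^{\alpha/2-1}\|g(s)\|_{L^2(\partial\Omega)} .
\end{equation}
The last bound holds for any boundary function in place of $g$.

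The spatial error is of second order, with no smoothness of the potential.

\begin{lemma}\label{lem:fem}
Let $q\in\cQ$, $u=u(q)$ and $b=f(u)-qu$. Then $u_h=F_hP_hu_0+E_h*(P_hb+g_h)$ satisfies $\|u_h-u\|_\infty\le ch^2$.
\end{lemma}
\begin{proof}
Green's formula gives $A_hR_hw=P_h\cA w+g_h$. Consequently,
\[
(\partial_t^\alpha+A_h)(u_h-R_hw)=P_h(b+\psi)+(P_h-R_h)\partial_t^\alpha w,
\]
with initial value $(P_h-R_h)u_0$. Put $Z_h=E_hP_h-E$. Comparing with \eqref{eqn:mild}, we find
\[
u_h-u=(R_hw-w)+F_h(P_h-R_h)u_0+E_h*(P_h-R_h)\partial_t^\alpha w+Z_h*(b-\partial_t^\alpha w)-Z_h*\cA w .
\]
The first three terms are $O(h^2)$ by \eqref{eqn:proj} and \eqref{eqn:Eh}.

For the other two, let $z\in\Gamma_t$, $y=(z^\alpha+A)^{-1}v$ and $y_h=(z^\alpha+A_h)^{-1}P_hv$. From $A_hR_hy=P_hAy$ we get $y_h-P_hy=(z^\alpha+A_h)^{-1}A_h(R_h-P_h)y$. Hence, by \eqref{eqn:resol} and \eqref{eqn:proj},
\[
\|y_h-y\|\le ch^2\|y\|_{H^2}\le ch^2\min\big(\|v\|,|z|^{-\alpha/2}\|v\|_{H^1}\big).
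\]
Inserting this into the contour integrals for $Z_h$ and $1*Z_h$ gives
\[
\|Z_h(t)v\|\le ch^2t^{\alpha/2-1}\|v\|_{H^1},\qquad\|(1*Z_h)(t)v\|\le ch^2\|v\| .
\]
By Lemma \ref{lem:wp} and the chain rule, $b-\partial_t^\alpha w$ is bounded in $L^\infty(0,T;H^1(\Omega))$. So the fourth term is $O(h^2)$. The same holds for the fifth, because $Z_h*\cA w=(1*Z_h)\cA u_0+(1*Z_h)*\cA w'$.
\end{proof}

For the time discretization let
\[
\hat t_n=T(n/N)^\gamma,\qquad\gamma=k/\beta=4k/\alpha,\qquad J_n=(\hat t_{n-1},\hat t_n).
\]
Then
\begin{equation}\label{eqn:mesh}
|J_n|\le\gamma\hat t_n/n\le\gamma\tau,\qquad\hat t_n^\beta=T^\beta(n/N)^k,\qquad\hat t_n\le2^\gamma\hat t_{n-1}\quad(n\ge2).
\end{equation}
Let $\Pi$ be the $L^2$ projection in time onto functions that are polynomials of degree at most $k-1$ on each $J_n$. It has a kernel bounded by $c/|J_n|$ on $J_n\times J_n$. It is therefore bounded in $\|\cdot\|_{p,\lambda}$, uniformly for $0\le\lambda\le1/\tau$. The discrete counterpart of the right-hand side of \eqref{eqn:mild} is
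\begin{equation}\label{eqn:T}
\cT(U,q)=\Pi\Big\{F_hP_hu_0+E_h*\Pi\big(P_h[f(U)-qU]+g_h\big)\Big\}.
\end{equation}
Its values are piecewise polynomials in time with coefficients in $X_h$. The weights in \eqref{eqn:T} are explicit in terms of Mittag-Leffler functions of the matrix $A_h$, since $E_h*(t^\ell/\ell!)=t^{\alpha+\ell}E_{\alpha,\alpha+\ell+1}(-t^\alpha A_h)$. We regard these weights, and the integrals that define the projections, as computed exactly.

\begin{lemma}\label{lem:direct}
Let $q,q_1,q_2\in\cQ$, $U_1,U_2\in L^\infty(0,T;L^2(\Omega))$, $1\le p\le\infty$ and $0<\lambda\le1/\tau$. Then $\|\cT(0,q)\|_\infty\le c$, and
\begin{align}
\|\cT(U_1,q_1)-\cT(U_2,q_2)\|_{p,\lambda}&\le c\lambda^{-\alpha}\big(\|U_1-U_2\|_{p,\lambda}+\|U_2\|_\infty\|q_1-q_2\|_{p,\lambda}\big),\label{eqn:Tstab}\\
\|\cT(u(q),q)-u(q)\|_p&\le c\big(h^2+\tau^k+K(q,\tau)_p\big).\label{eqn:Tcons}
\end{align}
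\end{lemma}
\begin{proof}
The first two bounds follow from \eqref{eqn:Eh}, \eqref{eqn:young} and the stability of $\Pi$, on writing $q_1U_1-q_2U_2=q_1(U_1-U_2)+(q_1-q_2)U_2$. For \eqref{eqn:Tcons}, we claim that
\begin{equation}\label{eqn:graded}
\|v-\Pi v\|_p\le c\tau^k[v]_T,\qquad v\in C^k((0,T];X).
\end{equation}
Put $\phi=s^{-\beta}\sum_{\ell=1}^k\|D^\ell v\|_X$. Since $s^kv^{(k)}=D(D-1)\cdots(D-k+1)v$, Taylor's formula and \eqref{eqn:mesh} give, for $n\ge2$,
\[
\|v-\Pi v\|_{L^p(J_n;X)}\le c|J_n|^k\,\hat t_n^{\,\beta-k}\|\phi\|_{L^p(J_n)}\le c\tau^k\|\phi\|_{L^p(J_n)} .
\]
For $t\in J_1$ we have
\[
\|v(t)-v(\hat t_1)\|_X\le\int_t^{\hat t_1}s^{\beta-1}\phi(s)\dd s\le\int_t^{\hat t_1}(s-t)^{\beta-1}\phi(s)\dd s .
\]
By Young's inequality, the $L^p(J_1)$ norm of the last integral is at most $c\hat t_1^\beta\|\phi\|_{L^p(J_1)}$, and $\hat t_1^\beta\le c\tau^k$. As $\Pi$ is stable and reproduces constants, \eqref{eqn:graded} follows.

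Now let $u$, $b$ and $u_h$ be as in Lemma \ref{lem:fem}. Theorem \ref{thm:reg} with $\sigma=\tau$ and \eqref{eqn:graded} yield
\[
\|u-\Pi u\|_p+\|b-\Pi b\|_p\le c\big(K(q,\tau)_p+\tau^k\big).
\]
Also $\|g-\Pi g\|_{L^\infty(0,T;L^2(\partial\Omega))}\le c\tau^k$, because $g$ is of class $C^k$ in time. These bounds, \eqref{eqn:Eh} and Lemma \ref{lem:fem} control the three terms of
\[
\cT(u,q)-u=\Pi(u_h-u)+(\Pi u-u)+\Pi\big\{E_h*\big(P_h(\Pi b-b)+(\Pi g-g)_h\big)\big\},
\]
and give \eqref{eqn:Tcons}.
\end{proof}

\subsection{Reconstruction of the potential}
Suppose that $m=m(q^\dag)\ge m_*$. Truncating $m_\delta$ to the interval $[m_*,m^*]$ does not increase $|m_\delta-m|$ at any point. We assume that this has been done, so that $m_\delta$ is an admissible weight. With the cut-off $P_\cQ v=\min(\max(v,0),c_0)$, define
\[
\cR(U)=P_\cQ S_{m_\delta}\big[G+\Phi(U)-\Dt(m_\delta-m_0)\big].
\]
The algorithm starts from $U_0=0$ and computes
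\begin{equation}\label{eqn:iter}
q_j=\cR(U_j),\qquad U_{j+1}=\cT(U_j,q_j),\qquad j=0,1,\dots .
\end{equation}
No nonlinear system has to be solved.

\begin{theorem}\label{thm:recon}
Let Assumption \ref{ass:data} hold, let $q^\dag\in\cQ$ satisfy $m(q^\dag)\ge m_*$, and let \eqref{eqn:noise} hold for some $1\le p\le\infty$. There are constants $\tau_0>0$ and $c$, independent of $q^\dag$, $p$, $\delta$ and $h$, such that for $\tau\le\tau_0$ the iterates \eqref{eqn:iter} converge to a limit $q_*\in\cQ$, with $\|q_j-q_*\|_p\le c2^{-j}$ and
\begin{equation}\label{eqn:main}
\|q_*-q^\dag\|_p\le c\big(\delta\tau^{-\alpha}+h^2+\tau^k+K(q^\dag,\tau)_p\big).
\end{equation}
\end{theorem}
\begin{proof}
Write $u=u(q^\dag)$, and let $\mathcal E$ denote the bracket in \eqref{eqn:main}. We first examine $\cR$. The cut-off is pointwise nonexpansive, so Lemma \ref{lem:local}(i) gives
\begin{equation}\label{eqn:Rstab}
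\|\cR(U)-\cR(V)\|_{p,\lambda}\le c\|U-V\|_{p,\lambda},\qquad\lambda\tau\le1 .
\end{equation}
By \eqref{eqn:mass} and Lemma \ref{lem:local}(iii), $S_{m_\delta}[G+\Phi(u)-\Dt(m-m_0)]=S_{m_\delta}(q^\dag m)$. Therefore
\[
\cR(u)=P_\cQ\Big\{S_{m_\delta}(m_\delta q^\dag)+S_{m_\delta}\big[q^\dag(m-m_\delta)+\Dt(m-m_\delta)\big]\Big\}.
\]
Since $P_\cQ q^\dag=q^\dag$, the three parts of Lemma \ref{lem:local} imply
\begin{equation}\label{eqn:Rcons}
\|\cR(u)-q^\dag\|_p\le c\big(K(q^\dag,\tau)_p+\delta\tau^{-\alpha}\big).
\end{equation}
This step uses no regularity of $m$ or $m_\delta$.

Next let $\mathcal M(U)=\cT(U,\cR(U))$, so that $U_{j+1}=\mathcal M(U_j)$. Lemma \ref{lem:direct}, with $p=\infty$, $U_2=0$ and $q_1=q_2=\cR(U)$, gives $\|\mathcal M(U)\|_{\infty,\lambda}\le c+c\lambda^{-\alpha}\|U\|_{\infty,\lambda}$. Hence there are constants $\lambda_0$ and $c_1$ such that, for $\tau\le1/\lambda_0$, the set
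\[
B=\{U\in L^\infty(0,T;L^2(\Omega)):\|U\|_{\infty,\lambda_0}\le c_1\}
\]
contains $0$ and $u$ and is mapped into itself by $\mathcal M$. It is closed in $L^p(0,T;L^2(\Omega))$. For $U,V\in B$, estimates \eqref{eqn:Tstab} and \eqref{eqn:Rstab} give
\[
\|\mathcal M(U)-\mathcal M(V)\|_{p,\lambda}\le c\lambda^{-\alpha}\|U-V\|_{p,\lambda}.
\]
Fix $\lambda\ge\lambda_0$ with $c\lambda^{-\alpha}\le\frac12$, and put $\tau_0=1/\lambda$. Then $\mathcal M$ has a unique fixed point $U_*\in B$, and $\|U_j-U_*\|_{p,\lambda}\le c2^{-j}$. By \eqref{eqn:Rstab}, $q_*=\cR(U_*)$ satisfies $\|q_j-q_*\|_p\le c2^{-j}$.

Finally, the contraction property, \eqref{eqn:Tstab}, \eqref{eqn:Rcons} and \eqref{eqn:Tcons} give
\[
\tfrac12\|U_*-u\|_{p,\lambda}\le\|\mathcal M(u)-u\|_{p,\lambda}\le\|\cT(u,\cR(u))-\cT(u,q^\dag)\|_{p,\lambda}+\|\cT(u,q^\dag)-u\|_p\le c\,\mathcal E .
\]
Thus $\|q_*-q^\dag\|_{p,\lambda}\le c\|U_*-u\|_{p,\lambda}+\|\cR(u)-q^\dag\|_p\le c\,\mathcal E$. As $\lambda$ is fixed, this proves \eqref{eqn:main}.
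\end{proof}

Combining the theorem with the lower bound identifies the optimal rate.

\begin{corollary}\label{cor:minimax}
Let $0<r\le k$, $1\le p\le\infty$ and $\mathcal K=\{q\in\cQ:|q|_{r,p}\le R,\ m(q)\ge m_*\}$. For small $\delta$, choose $\tau\sim\delta^{1/(r+\alpha)}$, $h^2\le\tau^r$ and $j\ge r\log_2N$. Then
\[
\|q_j-q^\dag\|_p\le c(1+R)\,\delta^{\frac r{r+\alpha}}\qquad\text{for all }q^\dag\in\mathcal K .
\]
Conversely, suppose that $\mathcal K$ contains some $\bar q$ with $0<\operatorname{ess\,inf}\bar q\le\operatorname{ess\,sup}\bar q<c_0$, $|\bar q|_{r,p}<R$ and $\min m(\bar q)>m_*$. Then there is $c'>0$ such that, for small $\delta$, every map $\Psi$ from data to $L^p(0,T)$ satisfies
\[
\sup\big\{\|\Psi(m_\delta)-q\|_p:\ q\in\mathcal K,\ \|m_\delta-m(q)\|_p\le\delta\big\}\ge c'\delta^{\frac r{r+\alpha}} .
\]
Both statements remain true if the noise is measured in the uniform norm.
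\end{corollary}
\begin{proof}
The upper bound follows from Theorem \ref{thm:recon} and $K(q^\dag,\tau)_p\le R\tau^r$. For the lower bound, apply Theorem \ref{thm:lower}(i) with a small $\epsilon$ and with $\delta/\max(1,T)$ in place of $\delta$. Then $\bar q$ and $\bar q+e$ both lie in $\mathcal K$, and $m_\delta=m(\bar q)$ is admissible for both. For one of them the error of $\Psi$ is at least $\frac12\|e\|_p\ge c\|e\|_1$.
\end{proof}

So far the data have entered through integrals. If the noise is bounded pointwise, $kN+1$ samples are enough. Let $L$ denote piecewise polynomial interpolation of degree $k$ at $k+1$ equispaced points of each $\overline{J_n}$, endpoints included.

\begin{proposition}\label{prop:sample}
Let $q^\dag\in\cQ$, and let $|m_\delta-m|\le\delta$ at the interpolation points. Then
\[
\|Lm_\delta-m\|_\infty\le c\delta+c\tau^\alpha\big(\tau^k+K(q^\dag,\tau)_\infty\big).
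\]
Hence \eqref{eqn:main} with $p=\infty$ remains valid when the algorithm is run with $Lm_\delta$, truncated to $[m_*,m^*]$, in place of $m_\delta$.
\end{proposition}
\begin{proof}
Put $\mathcal E_0=\tau^k+K(q^\dag,\tau)_\infty$. Since $L$ is bounded in the uniform norm, it suffices to show that $\|m-Lm\|_\infty\le c\tau^\alpha\mathcal E_0$. By \eqref{eqn:mass} and Theorem \ref{thm:reg} with $p=\infty$, we can write $m-m_0=\cI^\alpha(y_1+y_2)$, where
\[
\|y_1\|_\infty\le c\,\mathcal E_0,\qquad\|y_2\|_\infty\le c,\qquad M:=[y_2]_T\le c\tau^{-k}\mathcal E_0 .
\]
By \eqref{eqn:shift}, the interpolation error of $\cI^\alpha y_1$ is at most $c\tau^\alpha\mathcal E_0$.

Since $|y_2'|\le Mt^{\beta-1}$, the limit $y_2(0)$ exists. Moreover $y_3=y_2-y_2(0)$ satisfies $|D^\ell y_3|\le cMt^\beta$ for $0\le\ell\le k$. The constant $y_2(0)$ contributes a bounded multiple of $t^\alpha$ to $m$. By \eqref{eqn:mesh}, the interpolation error of $t^\alpha$ on $J_n$ is at most
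\[
cn^{-k-1}\hat t_n^\alpha\le cn^{-k-1}(n/N)^{4k}\le c\tau^{k+1}\le c\tau^\alpha\mathcal E_0 .
\]
It remains to treat $Y=\cI^\alpha y_3$. On $J_1$ we have $|Y|\le cM\hat t_1^{\alpha+\beta}\le cM\tau^{k+\alpha}$. The identity $D\cI^\alpha=\cI^\alpha(D+\alpha)$ shows that $t^kY^{(k)}=\cI^\alpha y_4$ with $|y_4|\le cMt^\beta$. For $n\ge2$, it follows from \eqref{eqn:shift} that the oscillation of $Y^{(k)}$ on $J_n$ is at most
\[
cM\hat t_n^{\,\beta-k}\big(|J_n|^\alpha+\hat t_n^{\,\alpha-1}|J_n|\big)\le cM\hat t_n^{\,\beta-k}|J_n|^\alpha .
\]
Comparison with the Taylor polynomial of degree $k$ now gives $|Y-LY|\le cM\hat t_n^{\,\beta-k}|J_n|^{k+\alpha}\le cM\tau^{k+\alpha}$ on $J_n$. Since $M\tau^k\le c\,\mathcal E_0$, the proof is complete.
\end{proof}

\begin{remark}
For $k=1$ and a Lipschitz continuous $q^\dag$, the reconstruction from $N+1$ samples satisfies $\|q_*-q^\dag\|_\infty\le c(\delta\tau^{-\alpha}+h^2+\tau)$. This bounds the nodal errors in every $\ell^p$ norm, and so improves \eqref{eqn:old}. For potentials of bounded variation and $p<\infty$, Corollary \ref{cor:minimax} gives the rate $\delta^{1/(1+\alpha p)}$. This covers the discontinuous potential that is tested numerically in \cite{JSZ} but lies outside the theory there. A nonlinearity such as $f(u)=u^2$ is covered too, provided that the exact solution has a known bound: one modifies $f$ outside the range of the solution.
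\end{remark}

\begin{remark}
The higher smoothness of $f$ and $w$ serves only to keep the number of time steps equal to $N$. Suppose that Assumption \ref{ass:data} holds with $1$ in place of $k$. Keep $V_\tau$ unchanged, but construct $\cT$ with order one on a graded mesh with $N'\ge N$ cells. The same proof gives \eqref{eqn:main} with $\tau^k$ replaced by $T/N'+K_1(q^\dag,T/N')_p$, where $K_1$ is \eqref{eqn:K} with $k=1$. This quantity tends to zero uniformly on $\mathcal K$ as $N'\to\infty$. Hence the optimal rate is attained for every $r>0$ under the assumptions on $f$, $g$ and $u_0$ made in \cite{JSZ}.
\end{remark}

\section{An explicit example}\label{sec:example}
We show that the temporal error in \eqref{eqn:old} is a property of the scheme and not of its analysis. Take $f=0$, $g=0$, $u_0=1$ and a constant potential $q^\dag=\kappa\in(0,c_0)$, with exact data. Then
\[
m(t)=|\Omega|E_{\alpha,1}(-\kappa t^\alpha)=|\Omega|\Big(1-\frac{\kappa t^\alpha}{\Gamma(1+\alpha)}+O(t^{2\alpha})\Big)>0 .
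\]
The scheme of \cite{JSZ} differentiates the data by backward Euler convolution quadrature. At the first node it returns
\[
q_*^1=P_\cQ\Big[\frac{m(0)-m(\tau)}{\tau^\alpha m(\tau)}\Big]\longrightarrow\min\Big(\frac\kappa{\Gamma(1+\alpha)},c_0\Big)\qquad\text{as }\tau\to0 .
\]
The limit exceeds $\kappa$, because $\Gamma(1+\alpha)<1$. So that scheme does not converge in $\ell^\infty$. Its error in the norm $(\tau\sum_n|\cdot|^p)^{1/p}$ of \eqref{eqn:old} is at least $c\tau^{1/p}$ for small $\tau$. By contrast, \eqref{eqn:iter} gives $q_j=P_\cQ S_m(\kappa m)=\kappa$ for all $j$, $\tau$ and $k$.

\section{Conclusion}
We have shown that a potential of smoothness $r$ can be recovered from the total mass with $L^p$ error $O(\delta^{r/(r+\alpha)})$, for all $r>0$ and $1\le p\le\infty$, and that this rate is optimal. It is attained by a fully discrete iteration in $O(|\log\delta|)$ sweeps. Apart from regularity of the known data, the analysis requires only a positive lower bound on the mass, and in the uniform norm the rate fails when the mass has a zero.

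Our results are theoretical, and we report no computations. We have not analyzed the effect of quadrature or of inexact evaluation of the matrix functions. It would also be interesting to treat random noise, and to find the optimal rate for the point observation studied in \cite{FK,CSZ}.

\appendix
\section{Proof of Theorem \ref{thm:reg}}
We need a vector-valued version of a classical product inequality. The covering argument follows Nirenberg \cite{Nir}.

\begin{lemma}\label{lem:prod}
Let $Y$ be a Banach space, $J$ a compact interval of length $\log2$, and $v\in C^k(J;Y)$ with $\|v\|_Y\le R$ on $J$. Put $\phi=\sum_{\ell=1}^k\|v^{(\ell)}\|_Y$. If $\ell_1,\dots,\ell_n\ge1$ and $\ell_1+\dots+\ell_n\le k$, then $P=\prod_i\|v^{(\ell_i)}\|_Y$ satisfies
\[
\|P\|_{L^p(J)}\le c(k,R)\|\phi\|_{L^p(J)},\qquad1\le p\le\infty .
\]
\end{lemma}
\begin{proof}
The case $n=1$ is trivial, so we may assume that all $\ell_i\le k-1$. For an interval $J'\subset J$ put $\Lambda(J')=|J'|^{k-1}\int_{J'}\phi$. Apply Taylor's formula, and Markov's inequality for the Taylor polynomial, to the scalar functions $\langle y^*,v\rangle$ with $\|y^*\|_{Y^*}\le1$. This gives
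\begin{equation}\label{eqn:markov}
\sup_{J'}\|v^{(\ell)}\|_Y\le c|J'|^{-\ell}\big(R+\Lambda(J')\big),\qquad\ell\le k-1 .
\end{equation}
If $\Lambda(J)\le1$, all factors of $P$ are bounded by \eqref{eqn:markov}, and so $P\le c\phi$.

If $\Lambda(J)>1$, divide $J$ from left to right into intervals with $\Lambda(J')=1$. The process is finite because $\phi$ is bounded. Extend the remaining piece, if there is one, to the left until it also has $\Lambda(J')=1$. Almost every point then lies in at most two intervals. On each of them, \eqref{eqn:markov} gives $P\le c|J'|^{-k}=c|J'|^{-1}\int_{J'}\phi$. H\"older's inequality yields $\|P\|_{L^p(J')}\le c\|\phi\|_{L^p(J')}$, and the lemma follows by summation.
\end{proof}

We now prove the theorem in four steps. Call a function $v\in C^k((0,T];Y)$ \emph{regular} if $v,Dv,\dots,D^kv$ are bounded in $Y$.\medskip

\noindent\textbf{Step 1: Smoothing the potential.}
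Let $\sigma'=T/\lceil T/\sigma\rceil$ and $O_n=[0,T]\cap[(n-1)\sigma',(n+1)\sigma']$ for $0\le n\le T/\sigma'$. Take a smooth partition of unity $\eta_n$ on $[0,T]$ with $\eta_n$ supported in $O_n$ and $|\eta_n^{(\ell)}|\le c\sigma^{-\ell}$ for $\ell\le k$. Let $\pi_n$ be the $L^2(O_n)$ projection onto polynomials of degree at most $k-1$, and set $\tilde q=\sum_n\eta_n\pi_nq$. The $\pi_n$ are uniformly bounded on $L^p(O_n)$ for all $p$, so $\|\tilde q\|_\infty\le c$. By Taylor's formula, the $\ell^p$ sum of the numbers $\|q-\pi_nq\|_{L^p(O_n)}$ is at most $cK(q,\sigma)_p$. On $O_n\cap O_{n+1}$ we have $\tilde q=\pi_nq+\eta_{n+1}(\pi_{n+1}q-\pi_nq)$. Inverse estimates for polynomials therefore give
\[
\|q-\tilde q\|_p+\sigma^k\|\tilde q^{(k)}\|_p\le cK(q,\sigma)_p .
\]
For $\ell\ge1$, $D^\ell\tilde q$ is a linear combination of the functions $t^i\tilde q^{(i)}$ with $1\le i\le\ell$. Since $\beta<1$, we obtain
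\begin{equation}\label{eqn:qtilde}
[\tilde q]_T\le c\sum_{i=1}^k\|\tilde q^{(i)}\|_p\le c\big(\|\tilde q\|_p+\|\tilde q^{(k)}\|_p\big)\le c\big(1+\sigma^{-k}K(q,\sigma)_p\big).
\end{equation}

\noindent\textbf{Step 2: Composition.}
The map $(v,\mu,t)\mapsto f(v(\cdot),\cdot,t)-\mu v$ from $X\times\mathbb R\times[0,T]$ to $X$ is of class $C^k$, with derivatives bounded on bounded sets. Let $v$ be regular in $X$, with $\|v(t)\|_X\le R$, and put $\tilde b=f(v)-\tilde qv$. In the variable $\log t$, the operator $D$ is the ordinary derivative. By the chain rule, $\tilde b$ is regular, and $\|D^\ell\tilde b\|_X$, $1\le\ell\le k$, is bounded by a sum of products of the form in Lemma \ref{lem:prod}, built from the function $(v,\tilde q,t)$ with values in $X\times\mathbb R^2$.

Apply that lemma, in the variable $\log s$, on each interval $2^{-i-1}t\le s\le2^{-i}t$. The weight $s^{1/p-\beta}$, which accounts for the Jacobian, varies there by a factor of at most two. Summing over $i\ge0$ gives
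\begin{equation}\label{eqn:comp}
[\tilde b]_t\le c(R)\big(1+[\tilde q]_T+[v]_t\big),\qquad0<t\le T .
\end{equation}

\noindent\textbf{Step 3: Convolution.}
Let $v$ be regular in $L^2(\Omega)$. Differentiating $(E*v)(t)=\int_0^1tE(t-t\xi)v(t\xi)\dd\xi$ gives
\[
D^\ell(E*v)=\sum_{i=0}^\ell\binom\ell i\big((D+1)^{\ell-i}E\big)*D^iv,\qquad\ell\le k .
\]
By Lemma \ref{lem:op}(i), each kernel here has norm at most $ct^{\beta-1}$ from $L^2(\Omega)$ to $X$, which also justifies the differentiation. Hence $E*v$ is regular in $X$, and
\begin{equation}\label{eqn:conv0}
[E*v]_T\le c\sum_{i=0}^k\|D^iv\|_\infty .
\end{equation}
Suppose now that $v$ is regular in $X$. The terms with $i=0$ are bounded by $ct^\beta\|v\|_\infty$. For $i\ge1$, put $\phi_i(s)=s^{-\beta}\|D^iv(s)\|_X$. Since $s^{-\beta}\le(s-\xi)^{-\beta}$, the corresponding terms at time $s$, multiplied by $s^{-\beta}$, are at most $c\int_0^s\xi^{\beta-1}\phi_i(s-\xi)\dd\xi$. Minkowski's inequality in $L^p(0,t)$ then gives
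\begin{equation}\label{eqn:conv1}
[E*v]_t\le c\|v\|_\infty+c\int_0^t\xi^{\beta-1}[v]_{t-\xi}\dd\xi .
\end{equation}

\noindent\textbf{Step 4: Picard iteration.}
The function $\psi=-\cI^{1-\alpha}w'-\cA w$ is regular in $L^2(\Omega)$, by Assumption \ref{ass:data} and the identity $D\cI^\mu=\cI^\mu(D+\mu)$. Also $\|D^\ell w\|_X\le ct$ for $1\le\ell\le k$. By \eqref{eqn:conv0}, $u^0=w+E*\psi$ is regular in $X$, with $[u^0]_T\le c$. Define
\[
b^i=f(u^i)-\tilde qu^i,\qquad u^{i+1}=u^0+E*b^i,\qquad i\ge0 .
\]
By the proof of Lemma \ref{lem:wp}, the $u^i$ are uniformly bounded in $C([0,T];X)$ and converge there to $u(\tilde q)$. By Steps 2 and 3, each $u^i$ is regular with $[u^i]_T<\infty$. Estimates \eqref{eqn:comp} and \eqref{eqn:conv1} give
\[
[u^{i+1}]_t\le c\big(1+[\tilde q]_T\big)+c\int_0^t(t-s)^{\beta-1}[u^i]_s\dd s .
\]
For a large fixed $\lambda$, the numbers $M_i=\sup_te^{-\lambda t}[u^i]_t$ thus satisfy $M_{i+1}\le c(1+[\tilde q]_T)+\frac12M_i$. Together with \eqref{eqn:comp} and \eqref{eqn:qtilde}, this shows that
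\[
\sigma^k\big([u^i]_T+[b^i]_T\big)\le c\big(\sigma^k+K(q,\sigma)_p\big)\qquad\text{for all }i .
\]
Choose $i$ so large that $\|u^i-u(\tilde q)\|_\infty\le\sigma^k$. By \eqref{eqn:lip} and Step 1,
\[
\|u(q)-u^i\|_p+\|f(u(q))-qu(q)-b^i\|_p\le c\big(\sigma^k+\|q-\tilde q\|_p\big)\le c\big(\sigma^k+K(q,\sigma)_p\big).
\]
The theorem follows with $\tilde v=u^i$ and $\tilde v=b^i$, respectively.\qed

\end{document}
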